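\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{i\partial\bar{\partial}}

\begin{document}
\title[Loss of non-negative Ricci curvature]{Loss of non-negative Ricci curvature under the K\"{a}hler--Ricci flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many applications of Ricci flow begin with a sign condition on curvature that
the flow is known to keep. Non-negative Ricci curvature is such a condition on
closed three-manifolds \cite{Ham82}, and non-negative bisectional curvature is
one on compact K\"{a}hler manifolds \cite{Bando, Mok}. On compact K\"{a}hler
surfaces, Phong and Sturm \cite{PS} showed that Ricci curvature stays positive
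under an additional hypothesis on the traceless curvature operator.

\smallskip

In general, however, the sign of the Ricci curvature can be lost. After Ni
\cite{Ni} had found noncompact counterexamples for sectional curvature, Knopf
\cite{Knopf} found noncompact K\"{a}hler counterexamples for Ricci curvature.
Closed examples were later given by B\"{o}hm and Wilking \cite{BW} in real
dimension twelve, and by M\'{a}ximo \cite{Maximo} in every complex dimension
$n\geq2$. Knopf and M\'{a}ximo both construct a $\operatorname{U}(n)$-invariant
metric on $\mathbb{C}^{n}\backslash\{0\}$, extend it by a criterion of Calabi,
reduce the flow to a radial parabolic equation, and differentiate that equation
to follow an eigenvalue of the Ricci tensor. To bound the curvature of his
surfaces, Knopf also computes their full Riemann tensor.

\smallskip

This note gives a proof of Knopf's theorem that needs no Christoffel symbols,
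no extension criterion, and no reduction of the flow. The idea is that the
Ricci form evolves by the complex Hessian of the scalar curvature $R$. So it is
enough to find a complex curve on which the Ricci form vanishes and $R$ has a
nondegenerate maximum. The fibers of a suitable line bundle are such curves, as
one sees from a single determinant. Write $L_{-k}^{n}$ for the total space of
$\mathcal{O}(-k)\rightarrow\mathbb{CP}^{n-1}$. We prove the following.

\begin{theorem}
\label{Main}Let $n\geq2$ and $1\leq k\leq n-1$ be integers. Then $L_{-k}^{n}$
carries a one-parameter family, modulo scaling, of complete K\"{a}hler metrics
with bounded curvature and $\Rc\geq0$ whose K\"{a}hler--Ricci evolutions have
Ricci curvature of mixed sign at all small positive times. The family can be
chosen so that no two of its members are homothetic as Riemannian manifolds.
\end{theorem}

The first assertion is \cite[Theorems 1 and 2]{Knopf}; the case $n=2$, $k=1$ is
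the blow-up of $\mathbb{C}^{2}$ at a point. The second assertion is a
strengthening, since the members of Knopf's family become proportional after a
dilation of the fibers. Our argument makes no use of symmetries of the base, so
it proves a more general statement at no extra cost.

\begin{theorem}
\label{Full}Let $(L,h)$ be a Hermitian holomorphic line bundle over a compact
complex manifold $M$ of dimension $n-1\geq1$, and let $\theta=\ddb\log h$ be
minus its curvature form. Suppose that
\[
\theta>0\qquad\text{and}\qquad\Rc(\theta)>\theta.
\]
Then the forms $\omega_{c}$, $c>0$, defined by \eqref{omega} and
\eqref{profile} are complete K\"{a}hler metrics on $L$ with bounded curvature
and $\Rc\geq0$. Along any smooth K\"{a}hler--Ricci flow starting at
$\omega_{c}$, the Ricci tensor has eigenvalues of both signs at every point of
the zero-section for all small $t>0$.
\end{theorem}

Section \ref{Review} derives the formula for the metric and its determinant.
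Section \ref{Construction} treats the initial data, and Section \ref{Evolve}
the flow; together they prove Theorem \ref{Full}. Section \ref{Projective}
deduces Theorem \ref{Main}. The only result quoted is Shi's short-time
existence theorem, which guarantees that there is a flow to speak of.

\begin{remark}
The ansatz \eqref{omega} and the profile \eqref{profile} are due to Calabi
\cite{Calabi}, whose Ricci-flat metric on the canonical bundle is the
borderline case $\Rc(\theta)=\theta$. (See \cite{HS} for a general account.)
The idea of starting the flow at a metric whose Ricci tensor vanishes along the
fibers is Knopf's, and for $n=2$ and round $\theta$ the $\omega_{c}$ are his
metrics. The rescaling in Section \ref{Construction} and the identity
\eqref{Rc-t} are standard. What we contribute is the short route through these
ingredients, together with the family in Section \ref{Projective}.
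\end{remark}

\section{$\operatorname{U}(1)$-invariant K\"{a}hler metrics\label{Review}}

We identify a K\"{a}hler metric $g$ with its form
$\omega=ig_{a\bar{b}}\,dz^{a}\wedge d\bar{z}^{b}$, and we write
$\Rc=-\ddb\log\det g$ and $R=\tr_{\omega}\Rc$. Functions and forms on $M$ are
pulled back to $L$ without change of notation.

Let $s:L\rightarrow[0,\infty)$ be the squared norm. In a local trivialization
with base coordinates $z$ and fiber coordinate $\xi$, one has
\[
s=h(z)|\xi|^{2}\qquad\text{and}\qquad\partial s=h\bar{\xi}\,\eta,
\qquad\text{where}\qquad\eta=d\xi+\xi\,\partial\log h.
\]
Where $s>0$, it follows that $\bar{\partial}\log s=\bar{\eta}/\bar{\xi}$ and
$\ddb\log s=\theta$. Given a smooth function $\varphi(s)$ with $\varphi>0$ and
$\varphi^{\prime}>0$, define
\begin{equation}
\omega=i\partial\left(  \varphi\,\bar{\partial}\log s\right)
=\varphi\,\theta+\varphi^{\prime}h\,i\eta\wedge\bar{\eta}.\label{omega}
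\end{equation}
This form is closed, since it equals $\ddb P(s)$ with $sP^{\prime}=\varphi$,
and the last expression shows that it is positive. If $\varphi$ is smooth at
$s=0$, with $\varphi(0)>0$ and $\varphi^{\prime}(0)>0$, then that expression is
also smooth and positive across the zero-section, so $\omega$ is a K\"{a}hler
metric on all of $L$.

In the coframe $(dz,\eta)$, the metric is block diagonal. This coframe differs
from $(dz,d\xi)$ by a matrix of determinant one. Hence in the coordinates
$(z,\xi)$,
\begin{equation}
\det g=\varphi^{n-1}\varphi^{\prime}\,h\det\theta.\label{det}
\end{equation}

\section{Initial data with non-negative Ricci curvature\label{Construction}}

Formula \eqref{det} suggests making $\varphi^{n-1}\varphi^{\prime}$ constant.
So let $\omega_{c}$ be the metric \eqref{omega} with
\begin{equation}
\varphi=(c+s)^{1/n}.\label{profile}
\end{equation}
It is defined on $L$ if $c>0$, and on $\{s>0\}$ if $c=0$. Fix $c>0$. Then
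$\det g=\frac{1}{n}h\det\theta$, and therefore
\begin{equation}
\Rc(\omega_{c})=\Rc(\theta)-\theta.\label{Ricci}
\end{equation}
The right side is the pullback of a positive form on $M$. Thus the Ricci form
is non-negative, zero on the fibers, and positive on the tangent spaces of the
zero-section. Taking its trace in the coframe $(dz,\eta)$ gives
\begin{equation}
R=\frac{\sigma}{(c+s)^{1/n}},\qquad\text{where}\qquad
\sigma=\tr_{\theta}\left(  \Rc(\theta)-\theta\right)  >0\label{scalar}
\end{equation}
is a function on $M$.

Completeness and bounded curvature both come from scaling. Let $D_{\lambda}$
multiply the fibers by $\sqrt{\lambda}$. Because $D_{\lambda}^{\ast}s=\lambda
s$, the first expression in \eqref{omega} gives
\begin{equation}
D_{\lambda}^{\ast}\omega_{c}=\lambda^{1/n}\omega_{c/\lambda}.\label{scaling}
\end{equation}
Consider the compact shells $A_{\lambda}=\{\lambda\leq s\leq2\lambda\}$. Near
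$A_{1}$, the metrics $\omega_{b}$ depend smoothly on $b\in[0,c]$. By
compactness, there is a constant $C$ such that for each of them, the curvature
on $A_{1}$ is at most $C$ in norm and every path crossing $A_{1}$ has length at
least $1/C$. By \eqref{scaling}, the same two bounds hold for $\omega_{c}$ on
every $A_{\lambda}$ with $\lambda\geq1$, since enlarging a metric only improves
them. These shells and the compact set $\{s\leq1\}$ cover $L$, so the curvature
is bounded. A path that leaves every compact set crosses infinitely many of the
shells $A_{1},A_{2},A_{4},\ldots$, so $\omega_{c}$ is complete.

\begin{remark}
The exponent $n-1$ in \eqref{det} is missing from the corresponding formula in
\cite[Section 5]{Knopf}, an oversight recorded in \cite[Section 4]{Maximo}. It
affects the choice of profile. With the square root
$\varphi=(c+s)^{1/2}$ used there, \eqref{det} shows that the Ricci form
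restricts to $-\frac{n-2}{2}\,\ddb\log(c+s)$ on the fibers, which is negative
for $n\geq3$. This is why \eqref{profile} is an $n$-th root.
\end{remark}

\section{The first instant of the flow\label{Evolve}}

By Shi's theorem \cite{Shi89, Shi97}, every complete K\"{a}hler metric of
bounded curvature is the initial value of a solution of the K\"{a}hler--Ricci
flow $\partial_{t}\omega=-\Rc$ that is smooth for $0\leq t\leq T$, for some
$T>0$. Take any smooth solution with $\omega(0)=\omega_{c}$. Since
$\partial_{t}\log\det g=-R$, its Ricci form satisfies
\begin{equation}
\partial_{t}\Rc=\ddb R.\label{Rc-t}
\end{equation}
At a point $\xi=0$ of the zero-section and at time $t=0$, formulas
\eqref{Ricci} and \eqref{scalar} give $R_{\xi\bar{\xi}}=0$ for the fiber
component of the Ricci tensor, and
\begin{equation}
\partial_{t}R_{\xi\bar{\xi}}=\left.  \frac{\partial^{2}}{\partial\xi
\,\partial\bar{\xi}}\right\vert _{\xi=0}\frac{\sigma}{(c+h|\xi|^{2})^{1/n}}
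=-\frac{\sigma h}{n\,c^{1+1/n}}<0.\label{key}
\end{equation}
So for small $t>0$, the Ricci curvature at that point is negative in the fiber
direction. By continuity, it is still positive in the directions tangent to the
zero-section. As $M$ is compact, one time interval serves for all such points.
Theorem \ref{Full} is proved.

\section{The bundles $L_{-k}^{n}$\label{Projective}}

In affine coordinates on $M=\mathbb{CP}^{n-1}$, the standard Hermitian metric
on $\mathcal{O}(-k)$ is $h_{0}=(1+|z|^{2})^{k}$. With
$\omega_{\mathrm{FS}}=\ddb\log(1+|z|^{2})$, one has
\[
\theta_{0}=k\,\omega_{\mathrm{FS}}\qquad\text{and}\qquad
\Rc(\theta_{0})=n\,\omega_{\mathrm{FS}}.
\]
Hence Theorem \ref{Full} applies when $1\leq k\leq n-1$. No two of the
resulting metrics $\omega_{c}$ are proportional, because no two of the
functions \eqref{profile} are. This proves the first assertion of Theorem
\ref{Main}.

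For the second assertion, we fix $c=1$ and vary $h$. Choose
$f\in C^{\infty}(M)$ equal to $|z_{1}|^{4}$ near the origin $p$ of an affine
chart and equal to zero near some other point $q$. Put
$h_{\varepsilon}=e^{\varepsilon f}h_{0}$. The hypotheses of Theorem \ref{Full}
are open conditions, so it yields a smooth family of metrics $g_{\varepsilon}$
with the required properties for small $\varepsilon\geq0$.

By \eqref{scalar}, the critical points of the scalar curvature of
$g_{\varepsilon}$ lie on the zero-section, and its critical values are exactly
those of $\sigma_{\varepsilon}$. The ratio of the largest critical value to the
smallest,
\[
Q(\varepsilon)=\max\sigma_{\varepsilon}/\min\sigma_{\varepsilon},
\]
is therefore a homothety invariant of $g_{\varepsilon}$. It remains to see that
$Q$ is strictly increasing for small $\varepsilon\geq0$.

Since $\sigma_{0}$ is constant, we may write
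$\log\sigma_{\varepsilon}=\log\sigma_{0}+\varepsilon u_{\varepsilon}$, with
$u_{\varepsilon}(x)$ smooth in $(\varepsilon,x)$. Then
$\log Q=\varepsilon\,m(\varepsilon)$, where
$m(\varepsilon)=\max u_{\varepsilon}-\min u_{\varepsilon}$ is Lipschitz, say
with constant $K$. Near $p$,
\[
\theta_{\varepsilon}=\theta_{0}+4\varepsilon|z_{1}|^{2}\,i\,dz_{1}\wedge
d\bar{z}_{1}\quad\text{and}\quad\log\frac{\det\theta_{\varepsilon}}{\det
\theta_{0}}=\frac{4\varepsilon}{k}|z_{1}|^{2}+O(|z|^{4}).
\]
Thus $\sigma_{\varepsilon}(p)=\sigma_{0}-4\varepsilon/k^{2}$, whereas
$\sigma_{\varepsilon}(q)=\sigma_{0}$. So $u_{0}$ is not constant, and $m(0)>0$.
For $0\leq\delta<\varepsilon$ with $\varepsilon$ small, it follows that
\[
\varepsilon\,m(\varepsilon)-\delta\,m(\delta)\geq(\varepsilon-\delta)\left(
m(\varepsilon)-K\delta\right)  >0.
\]
Hence no two of these metrics $g_{\varepsilon}$ are homothetic, and Theorem
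\ref{Main} is proved.

\end{document}
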